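\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\low}{lower}
\DeclareMathOperator{\upp}{upper}
\DeclareMathOperator{\topv}{top}
\DeclareMathOperator{\prefix}{prefix}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\st}[2]{\langle #1,#2\rangle}
\newcommand{\seq}[1]{[\![#1]\!]}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}

\title{A Short Proof of Termination and Completeness for CUTSAT++}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The CUTSAT++ calculus of Bromberger, Sturm, and Weidenbach decides
feasibility of linear integer problems without a priori bounds on the
variables. We give a short proof that it is sound, terminating, and complete
under every strictly-two-layered strategy. The proof needs no quantifier
elimination theorem and no weight functions. It rests on two observations:
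the constraints below a variable never lose the information that the search
relies on, and propagation never discards a feasible value of that variable.
Read literally, the original definitions admit diverging and frozen runs. We
exhibit such runs and make three local corrections, each of which secures a
property that the original proof already uses.
\end{abstract}

\section{Introduction}

Two classical methods decide whether a linear integer problem has a solution.
One searches a box whose size is known in advance~\cite{Pap}. The other
eliminates the variables one by one~\cite{Cooper}. Both tend to be too
expensive for SMT solvers and theorem provers. With CUTSAT, Jovanovi\'c and
de Moura~\cite{JM} proposed a conflict-driven search that performs Cooper's
elimination steps only on demand. Bromberger, Sturm, and
Weidenbach~\cite{BSW} showed that CUTSAT can diverge and refined it to
CUTSAT++. Their main theorem says that every run of CUTSAT++ under a
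strictly-two-layered strategy ends with a correct answer. Later presentations
of the calculus are~\cite{Thesis,JSC}.

The proof in~\cite{BSW} develops weak Cooper elimination and a semantic
notion of strong resolvent. It obtains termination in four phases, with two
lexicographic weights and the termination proof of~\cite{JM} for finite
problems. It excludes frozen states by an invariant with twelve cases,
followed by a case analysis of conflicts and their bounds.

Our contribution is a proof without this apparatus. One monotonicity property
(Lemma~\ref{lem:persist}) shows both that no conflicting core is resolved
twice and that old bounds remain valid. One growing prefix of the bound
sequence handles the remaining termination argument, for guarded and
unguarded variables alike. To find an applicable rule, we do not classify
conflicts. We take a feasible value of the first unsettled variable and show
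that the search can move towards it (Lemma~\ref{lem:key}). The only imported
result is the specification of justifications (Fact~\ref{fact:just}), which
\cite{BSW} imports as well.

Several ingredients are known, and we reprove them in the form needed here.
The equivalences in Lemma~\ref{lem:cooper} go back to~\cite{Cooper,JM}.
From~\cite{BSW} come Lemma~\ref{lem:offer}(a) for divisibility constraints,
the idea that a resolvent blocks its core, the inductions along the variable
order, and the invariant behind Lemma~\ref{lem:key}(a). The growing prefix
is a variant of the usual termination argument for DPLL~\cite{NOT}. Reasoning
with the feasible values of a single variable is familiar from conflict
resolution~\cite{KTV} and MCSat~\cite{MCSat}.

With the definitions exactly as printed in~\cite{BSW}, the theorem is false.
Section~\ref{sec:mot} recalls the calculus, gives three counterexamples, and
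states the corrections under which we prove the theorem. The examples refer
to the arXiv text~\cite{BSW}; we have not checked the wording
of~\cite{Thesis,JSC}. Section~\ref{sec:one} collects the arithmetic,
Section~\ref{sec:res} the invariants, and Section~\ref{sec:main} proves
termination and completeness.

\section{Motivation}\label{sec:mot}

A \emph{problem} $C$ is a finite set of inequalities $p\le0$ and divisibility
constraints $d\mid p$, where $d>0$ and $p$ is a linear polynomial over
$\mathbb Z$. A \emph{unit constraint} has the form $\pm x-b\le0$ with
$b\in\mathbb Z$. A variable is \emph{guarded} if $C$ contains a unit
constraint of each sign for it. Variables keep their status during a run; in
particular, Forget may not make a guarded variable unguarded.

A total order $\prec$ places the guarded variables below the unguarded ones
$x_1\prec\dots\prec x_n$. Here $x_1=x_S$ is the \emph{slack variable}, which
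does not occur in the input. The order among the guarded variables may change
at any time. We write $\topv(J)$ for the greatest variable of $J$, and regard
the top of a variable-free constraint as smaller than every variable. The
\emph{level} of $x_i$ is $i$, and guarded variables have level $0$. A
constraint has level $i\ge1$ if its top is $x_i$. Otherwise it has level $0$
and is called guarded. The sets $C^i$, $C^{<i}$, $C^{\le i}$ consist of the
constraints of $C$ with the indicated levels.

A \emph{trail} $M$ is a sequence of bounds $x\ge b$ and $x\le b$, each of
which is a \emph{decision} or \emph{propagated}. By $\low(p,M)$ and
$\upp(p,M)$ we denote the infimum and supremum of $p$ within these bounds. A
variable is \emph{fixed} if its two bounds coincide. A constraint whose
variables are all fixed is called fixed, and is then \emph{true} or
\emph{false}. An inequality $p\le0$ is a \emph{conflict} if $\low(p,M)>0$.
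The longest prefix of $M$ whose decisions all concern variables below $y$ is
$\prefix(M,y)$.

An inequality $ax+p\le0$ with $a\ne0$ and finite $\low(p,M)$ \emph{offers}
the integer bound on $x$ equivalent to $ax+\low(p,M)\le0$. Next consider
$d\mid ax+p$, normalized to $a>0$, where $p$ is fixed with value $e$. If
$b=\low(x,M)$ is finite and $d\nmid ab+e$, this constraint offers
\[
x\ \ge\ \bigl\lceil\bigl(d\lceil(ab+e)/d\rceil-e\bigr)/a\bigr\rceil ,
\]
which is strictly tighter than $x\ge b$. Upper bounds are offered
symmetrically. A bound on $x$ \emph{improves} $M$ if it is strictly tighter
than the current one and does not contradict the opposite bound on $x$.

\paragraph{The rules.}
A run on the input $C_0$ starts in $\st{\seq{\,}}{C_0}$. The variables of a
state are those of $C_0$ and those introduced since. In a \emph{search state}
$\st MC$ the following rules are available.
\begin{description}
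\item[Decide] appends $x\le\low(x,M)$ or $x\ge\upp(x,M)$ as a decision,
  provided that $x$ is unfixed and the value is finite.
\item[Propagate, Propagate-Div] append an improving bound offered by an
  inequality or by a divisibility constraint of $C$, respectively.
\item[Conflict] enters the \emph{conflict state} $\st MC\vdash I$ for a
  conflict $I\in C$.
\item[Conflict-Div] does the same with a derived conflict $I$ when a
  divisibility constraint of $C$ offers a bound contradicting $M$.
\item[Sat] stops with $\st{\upsilon}{\mathrm{sat}}$ if $M$ fixes all
  variables and their values $\upsilon$ satisfy $C$.
\item[Unsat-Div] stops with $\mathrm{unsat}$ if $C$ contains
  $d\mid\sum_j a_jy_j+c$ with $\gcd(d,a_1,a_2,\dots)\nmid c$.
\item[Forget] removes a constraint that the others imply over $\mathbb Z$.
\item[Slack-Intro] adds $-x_S\le0$, $x-x_S\le0$, and $-x-x_S\le0$ for a
  \emph{stuck} variable $x$, i.e., one that has no bound and for which no
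  inequality propagates a bound. In~\cite{BSW} all unfixed variables must be
  stuck, and Sat, Unsat-Div, and Conflict(-Div) must be inapplicable.
\item[Solve-Div-Left, Solve-Div-Right] take distinct constraints
  $I_j=(d_j\mid a_jx+p_j)$, $j=1,2$, with the same unguarded top $x$ and
  fixed $p_1,p_2$. They replace them by
  \[
  I_1'=(d_1d_2\mid dx+c_1d_2p_1+c_2d_1p_2),\qquad
  I_2'=(d\mid a_2p_1-a_1p_2),
  \]
  where $d=\gcd(a_1d_2,a_2d_1)=c_1a_1d_2+c_2a_2d_1$. Solve-Div-Left applies
  if $I_2'$ is true and keeps $M$. Solve-Div-Right applies if $I_2'$ is false
  and cuts $M$ to $\prefix(M,\topv(I_2'))$.
\item[Resolve-Cooper] requires that all variables below $x=x_i$ are fixed,
  that $C^{<i}$ is true, and that $C^i$ contains a conflicting core. It adds
  the resolvent $R$ of the core and cuts $M$ to $\prefix(M,y)$. Here $y$ is
  the least top of a constraint of $R$ other than $-k\le0$ and $k-m\le0$.
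\end{description}
A \emph{conflicting core} is a set $C'\subseteq C^i$ that has no integer
solution for $x=x_i$ under the fixed values and has one of three forms, with
$a,b,c>0$. A \emph{divisibility core} is
$\{-ax+p\le0,\ bx-q\le0,\ d\mid cx+s\}$, where the two inequalities alone have
a solution. Its resolvent is
\[
\{-k\le0,\ \ k-m\le0,\ \ bp-aq+bk\le0,\ \ a\mid k+p,\ \ ad\mid cp+as+ck\},
\]
with a fresh guarded variable $k$ and $m=\lcm(a,ad/\gcd(ad,c))-1$. An
\emph{interval core} consists of the two inequalities only. Its resolvent is
the above with $c=d=1$ and $s=0$. A \emph{diophantine core} is
$\{d\mid cx+s\}$, with resolvent $\{\gcd(c,d)\mid s\}$.

Every propagated bound carries an inequality, its \emph{justification}. In a
conflict state $\st MC\vdash I$ the rules are these.
\begin{description}
\item[Resolve] removes the last bound of $M$ if it is propagated. If its
  variable has coefficients of opposite signs in $I$ and in the
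  justification, a positive multiple of the justification is added to $I$ so
  as to cancel that variable.
\item[Skip-Decision] removes the last bound if it is a decision and $I$
  remains a conflict.
\item[Backjump] applies if $M=\seq{M',\gamma,M''}$ with a decision $\gamma$,
  and $I$ offers on $M'$ an improving bound $\gamma'$. It yields
  $\st{\seq{M',\gamma'}}C$, with $\gamma'$ propagated.
\item[Learn] adds $I$ to $C$ if $I\notin C$.
\item[Unsat] stops with $\mathrm{unsat}$ if $I$ is variable-free and false.
\end{description}
Justifications are computed by the procedures \emph{tight} and
\emph{div-derive} of~\cite{JM}. We use only their specification.

\begin{fact}[\cite{JM}; see also {\cite[Sect.~2]{BSW}}]\label{fact:just}
Let $J$ be implied by $C$ and offer a bound $x\le b$ (resp.\ $x\ge b$) that
improves $M$. Its justification is an inequality $x+q\le0$ (resp.\
$-x+q\le0$) implied by $C$, where $x$ does not occur in $q$ and
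$\low(q,M)\ge-b$ (resp.\ $\low(q,M)\ge b$). The inequality that Conflict-Div
derives from $J$ is a conflict implied by $C$. In both cases the result is
guarded if $J$ and the justifications of all bounds on guarded variables in
$M$ are guarded.
\end{fact}
The last sentence holds because the procedures only round and combine with
justifications of variables that are already present.

\paragraph{The strategy.}
All runs are assumed to be \emph{strictly-two-layered}. In terms of levels,
the conditions of~\cite{BSW} read as follows.
\begin{description}
\item[(S1)] Propagate on unit constraints has priority over all other rules,
  and Forget is applied finitely often.
\item[(S2)] A variable is propagated only by constraints of its own level. A
  divisibility constraint propagates $x_i$ only if $x_i$ has both bounds, or
  if it is the only divisibility constraint in $C^i$ and has an integer
  solution for $x_i$ under the fixed values.
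\item[(S3)] A decision on $x_i$ must leave all of $C^i$ fixed and true. It
  also requires that $x_i$ has both bounds or that $C^i$ contains at most one
  divisibility constraint.
\item[(S4)] Conflict, Conflict-Div, and Forget apply to guarded constraints
  only. Forget spares divisibility constraints and members of resolvents.
\end{description}
A non-final state in which no rule is permitted is \emph{frozen}. Three
examples show that the definitions need correction.

\begin{example}\label{ex:one}
In $\{-z\le0,\ z+1\le0,\ 2\mid z,\ 2\mid z+1\}$ the variable $z$ is guarded.
Once $z\ge0$ is propagated, $z+1\le0$ is a conflict and cannot propagate.
Nothing forces the rule Conflict, so Propagate-Div may go on with
$z\ge1,z\ge2,\dots$ forever.
\end{example}

\begin{example}\label{ex:two}
Take $\{-y\le0,\ x-y\le0\}$ with $x\prec y$, and propagate $y\ge0$. By (S3),
$y$ cannot be decided before $x$ is fixed. Slack-Intro is blocked because $y$
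is neither fixed nor stuck. The state is frozen.
\end{example}

\begin{example}\label{ex:three}
Let $z\prec y\prec x$ and take
\[
\{-z\le0,\ z-1\le0,\ -2z+1\le0,\ -y\le0,\ -x\le0,\ 2\mid x+y,\ 2\mid x+z\}.
\]
Propagate the four unit constraints, then decide $y\le0$, then $z\le0$.
Solve-Div-Left replaces the divisibility constraints by $4\mid2x+2y$ and the
true constraint $2\mid y-z$. Conflict on $-2z+1\le0$ and Backjump replace the
decision on $z$ by $z\ge1$, while the decision on $y$ survives. Finally decide
$x\le0$. All variables are now fixed, and the only false constraint is
$2\mid y-z$. It is unguarded, so Conflict-Div is forbidden. There is no
conflicting core, and no two divisibility constraints share their top. Forget
could at most remove $-z\le0$, which changes none of this. The run freezes,
although $x=y=z=1$ is a solution.
\end{example}

From now on we adopt one correction for each example.
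\begin{description}
\item[(A1)] While a guarded variable lacks a lower or an upper bound, Decide
  is not applied and only unit constraints propagate.
\item[(A2)] Slack-Intro is permitted for an unguarded $x\ne x_S$ whenever $x$
  has no bound and the rule adds a new constraint.
\item[(A3)] Call a Solve-Div-Left step \emph{late} if $y=\topv(I_2')$ is
  unguarded, $M$ contains a decision on $y$, and some variable of $I_2'$
  became fixed only after that decision. A late step cuts $M$ to
  $\prefix(M,y)$, as Solve-Div-Right does.
\end{description}
The original proof relies on all three properties. Condition (A1) adds to
(S1) only when a unit constraint is a conflict, and \cite[Sect.~5.1]{BSW}
assumes that guarded variables have both bounds. Condition (A2) only relaxes
the rule, since the printed conditions force $x_S$ to be absent or fixed, so
that a new constraint is added. We need the relaxation only for a stuck
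smallest unfixed variable, and \cite[Sect.~5.2]{BSW} applies Slack-Intro in
that situation. Finally, a late step without the cut violates the invariant
``eager top-level propagated'' of \cite[Sect.~5.2]{BSW}. So (A3) changes no
run in which that invariant holds.

\section{Cooper Elimination in One Variable}\label{sec:one}

All the arithmetic we need concerns a single variable, with the others
treated as parameters.

\begin{lemma}\label{lem:cooper}
\textup{(a)} In the Solve-Div rules, $\{I_1,I_2\}$ and $\{I_1',I_2'\}$ are
equivalent.

\noindent\textup{(b)} If $R$ is the resolvent of a core $C'$ with top $x$,
then $\exists x\,C'\equiv\exists k\,R$.

\noindent\textup{(c)} Let the variables below $x_i$ be fixed. If $C^i$
contains at most one divisibility constraint and has no integer solution for
$x_i$, then it contains a conflicting core.
\end{lemma}
\begin{proof}
(a) Put $t_j=(a_jx+p_j)/d_j$. The old pair says that $t_1$ and $t_2$ are
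integers. The new pair says that $c_1t_1+c_2t_2$ and
$(a_2d_1/d)\,t_1-(a_1d_2/d)\,t_2$ are integers. This transformation has
integer entries and determinant $-1$.

(b) For a diophantine core this is B\'ezout's identity. Otherwise the
substitution $ax=p+k$ matches the integer solutions $x$ of $C'$ with the
solutions $k$ of $R$ without its constraint $k\le m$. If such a solution $k$
exceeds $m$, then $k-(m+1)$ is another one, because $a\mid m+1$ and
$ad\mid c(m+1)$. So the least solution satisfies $k\le m$.

(c) If the inequalities of $C^i$ bound $x_i$ on both sides, take a tightest
one for each side. They form a core, alone or together with the divisibility
constraint. Otherwise the inequalities hold on a half-line, which meets every
residue class. Then there must be a divisibility constraint without any
solution, and this is a diophantine core. \qed
\end{proof}

\begin{lemma}\label{lem:offer}
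Let $\alpha$ be an integer solution of a constraint $J$ that respects the
bounds of $M$ on the variables of $J$, and let $x$ occur in $J$.

\noindent\textup{(a)} Every bound on $x$ offered by $J$ is satisfied by
$\alpha$.

\noindent\textup{(b)} If the other variables of $J$ are fixed and $J$ fails
when $x$ equals one of its finite bounds, then $J$ offers an improving bound
on $x$.
\end{lemma}
\begin{proof}
By symmetry we consider lower bounds, and put $b=\low(x,M)$.

(a) For $J=(ax+p\le0)$ we have $a\alpha(x)+\low(p,M)\le0$. For
$J=(d\mid ax+p)$ with $p$ fixed at $e$, the number $a\alpha(x)+e$ is a
multiple of $d$ and at least $ab+e$. Hence it is at least
$d\lceil(ab+e)/d\rceil$.

(b) The constraint fails at $b$ and holds at $\alpha(x)>b$, so it offers a
lower bound greater than $b$. By (a), this bound is at most
$\alpha(x)\le\upp(x,M)$. \qed
\end{proof}

\section{Conflict Resolution Revisited}\label{sec:res}

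No rule makes $C$ logically weaker. This is Lemma~\ref{lem:cooper}(a) for the
Solve-Div rules and is immediate for the others. In particular,
justifications remain consequences of $C$. A \emph{conflict analysis} is the
part of a run from an application of Conflict(-Div) to the next search state
or final state.

\begin{lemma}\label{lem:analysis}
In a reachable state $\st MC\vdash I$, the inequality $I$ is a guarded
conflict implied by $C$, and some rule applies. Every conflict analysis is
finite. Unless it ends in $\mathrm{unsat}$, it cuts the trail just before a
decision and appends a propagated bound on a guarded variable.
\end{lemma}
\begin{proof}
By (S2), (S4), Fact~\ref{fact:just}, and induction along the run, $I$ and the
justifications of bounds on guarded variables are guarded consequences of
$C$. Resolve keeps $I$ a conflict. Indeed, if the removed bound matters for
$I$, then up to symmetry it is $x\le b$, justified by $x+q\le0$, and
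$I=(-ax+p\le0)$ with $a>0$. On the shortened trail $M'$ we get
$\low(p+aq,M')\ge\low(p,M')-ab>0$.

If $M$ is empty, then $I$ is variable-free and Unsat applies. If $M$ ends in
a propagated bound, Resolve applies. Otherwise, up to symmetry,
$M=\seq{M',x\le b}$ with $b=\low(x,M')$. If Skip-Decision does not apply, then
$I=(-ax+p\le0)$ with $a>0$ and $ab<\low(p,M')\le a\cdot\upp(x,M')$, so
Backjump applies.

Resolve and Skip-Decision shorten the trail, and Learn cannot be applied twice
in a row. Thus the analysis ends, with Unsat or with Backjump on a guarded
inequality. \qed
\end{proof}

Call a constraint \emph{protected} if it is unguarded, is a divisibility
constraint, or has been added by Resolve-Cooper.

\begin{lemma}\label{lem:persist}
Once a protected constraint of level at most $i$ belongs to $C$, it is implied
by $C^{\le i}$ in all later states.
\end{lemma}
\begin{proof}
By (S4), only the Solve-Div rules remove protected constraints. They replace
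two constraints of one level by an equivalent pair of protected constraints of
no higher level. Hence the conjunction of the protected constraints in
$C^{\le i}$ never becomes weaker. \qed
\end{proof}

The next lemma says that the trail is compatible with the feasible values of
an unguarded variable as soon as everything below that variable is settled.

\begin{lemma}\label{lem:key}
Let $\st MC$ be reachable, let all variables below $x_i$ be fixed, and let
$C^{<i}$ be true. Let $V$ be the set of integer values of $x_i$ that satisfy
$C^i$.

\noindent\textup{(a)} If $M$ contains a decision on $x_i$, then the value of
$x_i$ lies in $V$.

\noindent\textup{(b)} Otherwise, all of $V$ lies within the bounds of $x_i$.
\end{lemma}
\begin{proof}
(a) Let $N$ be the prefix of $M$ that ends with this decision. When the
decision was made, $C^i$ was fixed and true in $N$, by (S3). Since $N$ has not
changed, we only have to inspect the constraints that have entered $C^i$
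since. Slack-Intro adds new constraints only at levels whose variable has no
bound. Resolve-Cooper, Solve-Div-Right, and late steps would have removed the
decision when adding to $C^i$. There remain the other Solve-Div-Left steps. If
such a step adds $I_1'$ to $C^i$, then $I_1'$ follows from two members of
$C^i$ and has no further variables. If it adds $I_2'$, then $I_2'$ is true,
and it is fixed in $N$ because the step is not late. So $C^i$ is still fixed
and true in $N$.

(b) Let $v\in V$, and let $\alpha$ extend the fixed values of the smaller
variables by $x_i\mapsto v$. Then $\alpha$ satisfies $C^{\le i}$. By (S2) and
Lemma~\ref{lem:analysis}, each bound on $x_i$ in $M$ was offered, on the
prefix preceding it, by a constraint that belonged to $C^i$ at the time. By
Lemma~\ref{lem:persist}, $\alpha$ satisfies that constraint.
Lemma~\ref{lem:offer}(a) and induction along $M$ show that $v$ satisfies all
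these bounds. \qed
\end{proof}

\section{Termination and Completeness}\label{sec:main}

\subsection{Proof for Termination}

We first show that the unguarded constraints stop changing, and then that the
search ends.

\begin{lemma}\label{lem:finite}
A run applies Slack-Intro, the Solve-Div rules, and Resolve-Cooper only
finitely often.
\end{lemma}
\begin{proof}
Slack-Intro is applied at most once per unguarded variable, since its
constraints are never removed. Give a step of the other three rules the level
of its variable $x$. Suppose that there are infinitely many such steps, and
let $i$ be the greatest level with infinitely many. After the last Slack-Intro
and the last step of higher level, $C^i$ changes only through Solve-Div steps
of level $i$. Each of them reduces the number of divisibility constraints in
$C^i$. So $C^i$ is eventually constant, and Resolve-Cooper is applied twice to
the same core $C'\subseteq C^i$.

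At the second application, the fixed values satisfy $C^{<i}$. By
Lemma~\ref{lem:persist} they satisfy the resolvent added at the first
application. By Lemma~\ref{lem:cooper}(b), $C'$ then has a solution for $x_i$
and is not a conflicting core. \qed
\end{proof}

\begin{theorem}\label{thm:term}
Every run of CUTSAT++ is finite.
\end{theorem}
\begin{proof}
Assume an infinite run. By (S1) and Lemma~\ref{lem:finite}, we may discard an
initial part containing all applications of Forget and of the rules in that
lemma. The set of variables and the sets $C^i$, $i\ge1$, are then constant. By
Lemma~\ref{lem:analysis} we may count a conflict analysis as one step. Every
step then appends a bound, and only conflict analyses remove bounds.

A trail holds at most one decision per variable. So infinitely many of the
appended bounds are propagated, and there is a least $j$ such that infinitely
many of these are preceded by exactly $j$ decisions. After discarding another
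initial part, the trail always has at least $j$ decisions and the first $j$
are never undone. Let $P$ be the part of the trail before decision $j+1$, or
the whole trail if there is no such decision. Then $P$ never shrinks, it grows
infinitely often, and right after growing it is the whole trail.

Suppose that some guarded variable never has both bounds in $P$. Whenever the
trail is $P$, (A1) forbids a decision, and a conflict analysis would undo one
of the first $j$ decisions. So the next step propagates a unit constraint, and
the trail is again $P$. This repeats forever with $C$ unchanged. That is
impossible, since a unit constraint propagates at most once on a growing
trail.

A variable with both bounds can be tightened only finitely often. Hence there
is a least $i\ge1$ such that $x_i$ receives infinitely many bounds in $P$, and
$x_i$ stays unbounded on one side, say from above. Eventually the bounds in
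$P$ of all smaller variables are constant. Each inequality of $C^i$ then
offers a constant bound and is used at most once more. By (S2), all later
bounds on $x_i$ in $P$ come from a single divisibility constraint that has a
solution. By periodicity it has a solution $v$ above the current lower bound.
By Lemma~\ref{lem:offer}(a), the lower bound of $x_i$ in $P$ never passes $v$.
So it increases only finitely often, a contradiction. \qed
\end{proof}

\subsection{Frozen States}

\begin{theorem}\label{thm:frozen}
No reachable state of CUTSAT++ is frozen.
\end{theorem}
\begin{proof}
Conflict states are covered by Lemma~\ref{lem:analysis}, so consider
$\st MC$. If a guarded variable lacks a bound, a unit constraint for that
bound propagates or is a conflict. We may therefore assume that all guarded
variables have both bounds and that no unit constraint propagates. Then (S1)
and (A1) block no rule. If a guarded variable is unfixed, Decide applies. If
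all of them are fixed and $C^0$ contains a false constraint, then Conflict,
Conflict-Div, or Unsat-Div applies. If all variables are fixed and $C$ is
true, Sat applies.

In the remaining case, let $x_i$ be the least unguarded variable of the state
that is unfixed or is the top of a false constraint. Lemma~\ref{lem:key}
applies, and $x_i$ is not fixed at a value in $V$. Hence $x_i$ is not decided,
and $V$ lies within its bounds.

If $C^i$ contains two divisibility constraints, a Solve-Div rule applies, so
assume that it contains at most one. If $V=\emptyset$, Resolve-Cooper applies
by Lemma~\ref{lem:cooper}(c). So let $v\in V$. Since $v$ lies within the
bounds, $x_i$ is unfixed.

If $x_i$ has no bound, every inequality of $C^i$ propagates one. If there is
no such inequality, then $x_i\ne x_S$ and Slack-Intro applies by (A2).
Finally, let $x_i$ have a finite bound $b$. If $b\in V$, then (S3) allows
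Decide to fix $x_i$ at $b$. Otherwise some $J\in C^i$ fails at $b$ and holds
at $v$, so $J$ offers an improving bound by Lemma~\ref{lem:offer}(b).
Condition (S2) allows this propagation: if $J$ is a divisibility constraint,
it is the only one in $C^i$ and has the solution $v$. \qed
\end{proof}

\subsection{Proof for Completeness}

\begin{theorem}\label{thm:main}
Let CUTSAT++, with the corrections \textup{(A1)--(A3)}, start in
$\st{\seq{\,}}{C_0}$ and follow any strictly-two-layered strategy. Then it
terminates. It ends either in $\mathrm{unsat}$, and $C_0$ is unsatisfiable, or
in $\st{\upsilon}{\mathrm{sat}}$, and $\upsilon$ satisfies $C_0$.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:term} and~\ref{thm:frozen}, the run reaches a final
state. No rule weakens $C$, so an assignment returned by Sat satisfies $C_0$.

Conversely, let $\alpha$ satisfy $C_0$. Choose $\alpha(x_S)\ge0$ at least as
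large as $|\alpha(x)|$ for all input variables $x$. Then $\alpha$ satisfies
every constraint that Slack-Intro can add. At each Resolve-Cooper step,
Lemma~\ref{lem:cooper}(b) extends $\alpha$ to the resolvent. All other rules
add only consequences of $C$. Thus $C$ stays satisfiable, which excludes
Unsat-Div and, by Lemma~\ref{lem:analysis}, Unsat. \qed
\end{proof}

The cut in (A3) is used only in Lemma~\ref{lem:key}(a). With Solve-Div-Left as
printed in~\cite{BSW}, all runs therefore still terminate and all answers are
correct, and a run can freeze only after a late step.

\section{Conclusion and Future Work}

Termination and completeness of CUTSAT++ follow from arithmetic in one
variable and from the fact that protected constraints remain implied at their
own level. The correctness of a global elimination procedure is not needed.
The same analysis shows where the printed definitions have to be corrected.

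The proof uses few properties of resolvents. They must lie below the top of
their core, project it exactly, and introduce only guarded variables. This
should make it easy to try other resolvents, for instance ones with smaller
coefficients. In view of Examples~\ref{ex:one}--\ref{ex:three}, a
machine-checked proof that includes Fact~\ref{fact:just} would also be
worthwhile.

\end{document}
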